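\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hy}{\mathcal{H}^3}
\newcommand{\fl}{\lfloor\beta\rfloor}
\newcommand{\ce}{\lceil\beta\rceil}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{table}{section}

\begin{document}
\title[Index theorem]{The anti-self-dual index for arbitrary orbifolds and arbitrary cone angles}
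\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The index of the anti-self-dual deformation complex is computed on every compact anti-self-dual orbifold, with no restriction on the orbifold groups or the singular set. The metric may also have edge-cone singularities of any real angle $2\pi\beta$ along surfaces in the regular part. We prove that the complex is then Fredholm in $L^2$ Sobolev spaces, and that such a surface $\Sigma$ contributes $4(\fl\ce-1)[\Sigma]^2-4(\ce-\fl)\chi(\Sigma)$ to the index. For this complex, a formula conjectured by Lock and Viaclovsky is therefore true for all $\beta<1$, and false in general for $\beta>1$.
\end{abstract}
\maketitle

\section{Introduction}

On an oriented Riemannian four-manifold $(M,g)$, the $2$-forms split into the eigenspaces $\Lambda^2_\pm$ of the Hodge star, and the Weyl tensor splits accordingly into sections $W^\pm$ of $S^2_0(\Lambda^2_\pm)$. The metric is \emph{anti-self-dual} if $W^+=0$. Its infinitesimal deformations are then governed by the elliptic complex
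\begin{align}\label{complex}
\Gamma(TM)\overset{\K_g}{\longrightarrow}\Gamma(S^2_0(T^*M))\overset{\D_g}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_+)),
\end{align}
where $\K_gX$ is the traceless part of $\mathcal{L}_Xg$, and $\D_g$ is the linearization of $W^+$. We write $H^i$ for the cohomology groups, and put
\[
\Ind(M,g)=\dim H^0-\dim H^1+\dim H^2 .
\]
On a closed manifold the index equals $\frac12(15\chi(M)+29\tau(M))$, see \cite{KK}.

Viaclovsky \cite{Via} found the correction to this formula at an orbifold point whose group is conjugate in $\mathrm{O}(4)$ to a subgroup of $\mathrm{SU}(2)$. Lock and Viaclovsky extended his theorem to isolated cyclic singularities \cite{LVcyclic}, and then to all isolated singularities \cite{LVeta}. In \cite{LVcone} they treated orbifolds whose singular set is a closed embedded surface with cone angle $2\pi/p$, and conjectured that their formula persists for all real cone angles. In this paper we allow arbitrary orbifold singularities, and we determine the index for every cone angle.

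\begin{definition}
An \emph{oriented Riemannian orbifold} $(M^4,g)$ is modeled near each point $P$ on $B^4/\Gamma_P$, where $\Gamma_P$ is any finite subgroup of $\mathrm{SO}(4)$, the metric lifts to a smooth metric on $B^4$, and the transition maps preserve orientation. For $j=0,1,2,4$, the \emph{stratum} $M_j$ is the set of points at which the subspace of $\RR^4$ fixed by $\Gamma_P$ has dimension $j$.
\end{definition}

Let $M$ be compact. Then $M_4$ is the regular part, $M_0$ is finite, and $M_1$ is a finite union of circles and open arcs. We let $\ell(M)$ be the number of arcs. The stratum $M_2$ is a surface, possibly non-compact and non-orientable, along which the orbifold group is cyclic of locally constant order $m$. Define
\[
[M_2]^2=\int_{M_2}m\cdot e(N),
\]
where $e(N)$ is the Euler form of the normal bundle in the orbifold charts. If $M_2$ is closed, this is its normal Euler number in the underlying manifold.

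\subsection{Group actions}
Each $\gamma\in\mathrm{SO}(4)$ is conjugate in $\mathrm{SO}(4)$ to a map $(z_1,z_2)\mapsto(e^{i\theta_1}z_1,e^{i\theta_2}z_2)$ of $\CC^2$. For a finite subgroup $\Gamma\subset\mathrm{SO}(4)$, set
\begin{align}\label{Sdef}
S(\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sigma(\gamma),\qquad
\sigma(\gamma)=(16-\tr\gamma)\cot\frac{\theta_1}{2}\cot\frac{\theta_2}{2},
\end{align}
where the trace is taken on $\RR^4$, and the cotangent is given the value $0$ at its poles. Let $s(q,p)$ be the Dedekind sum, and let $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$, with $((x))=0$ for $x\in\ZZ$. Two rules evaluate $S$ without any use of the classification of the groups.

\begin{proposition}\label{Sprop}
{\rm (a)} Suppose $\Gamma$ acts diagonally on $\CC^2$, and let $m_i$ be the order of the subgroup which moves only $z_i$. Then $\Gamma$ acts on $(z_1^{m_1},z_2^{m_2})$ through the group generated by $(e^{2\pi i/p},e^{2\pi iq/p})$ for some coprime $p,q$. If $qq^*\equiv1\bmod p$, then
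\[
S(\Gamma)=48\,s(q,p)-4\delta_{m_2,1}((q/p))-4\delta_{m_1,1}((q^*/p)).
\]
{\rm (b)} Suppose the image of $\Gamma$ in $\mathrm{SO}(\Lambda^2_+)$ is not cyclic. Let $\Gamma_0$ be the kernel, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be the stabilizers of points in the three exceptional orbits on the unit sphere of $\Lambda^2_+$. Then
\[
2S(\Gamma)=S(\Gamma_1)+S(\Gamma_2)+S(\Gamma_3)-S(\Gamma_0).
\]
The same holds with $\Lambda^2_-$ in place of $\Lambda^2_+$.
\end{proposition}

A group with cyclic image on both $\Lambda^2_+$ and $\Lambda^2_-$ is conjugate in $\mathrm{SO}(4)$ to a diagonal group. So (b), applied at most once for each sign, reduces any $S(\Gamma)$ to at most sixteen instances of (a).

\subsection{The orbifold index theorem}
Our first result is the following, in which $\chi(M)$ and $\tau(M)$ refer to the underlying space.

\begin{theorem}\label{orbthm}
Every compact oriented anti-self-dual orbifold $(M,g)$ satisfies $\Ind(M,g)=I(M)$, where
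\begin{align}\label{orbformula}
\begin{split}
I(M)={}&\frac12\big(15\chi(M)+29\tau(M)\big)-4\chi(M_2)-4[M_2]^2+6\ell(M)\\
&+\sum_{P\in M_0}\Big(S(\Gamma_P)+\dim(\Lambda^2_+)^{\Gamma_P}-7\Big).
\end{split}
\end{align}
\end{theorem}

The case $M_1=M_2=\emptyset$ is that of \cite{Via,LVcyclic,LVeta}, and the case $M_0=M_1=\emptyset$ is that of \cite{LVcone}. For example, rule (a) gives $S(\ZZ_p)=8-4p$ for $\ZZ_p\subset\mathrm{SU}(2)$, $p\geq2$. For the binary icosahedral group, rule (b) then gives $2S=S(\ZZ_4)+S(\ZZ_6)+S(\ZZ_{10})-S(\ZZ_2)=-56$. The corrections for its two orientations are thus $-32$ and $21$, as in \cite{Via}.

\subsection{Arbitrary cone angles}
Let $\Sigma\subset M_4$ be a closed embedded surface, not necessarily connected or orientable, and let $\beta>0$ be locally constant on $\Sigma$. Identify a neighborhood of $\Sigma$ with a Euclidean disc bundle. This gives local coordinates $x=(x^1,x^2)$ on $\Sigma$, and polar coordinates $(\rho,\theta)$ on the fibers. Put
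\[
t=\beta\theta,\qquad z=\rho e^{it}.
\]
We call the multivalued coordinates $(x,z)$ a \emph{cone chart}, and write $\nabla$ for coordinate differentiation in such a chart. A tensor is \emph{rotationally smooth} if it is smooth away from $\Sigma$, and if near $\Sigma$ it is smooth in $(x,z)$ and invariant under rotations of $z$.

\begin{definition}\label{conedef}
An \emph{edge-cone metric} of angle $2\pi\beta$ is a smooth orbifold metric $g=\bar g+\kappa$ on $M\setminus\Sigma$, where $\bar g$ is rotationally smooth and positive definite up to $z=0$, and for some $0<\epsilon<1$,
\begin{align}\label{bounds}
\rho^{-1}|\kappa|+|\nabla\kappa|+\rho^{1-\epsilon}\big(|\nabla^2\kappa|+|\nabla^2\partial_x\kappa|\big)+\rho^{2-\epsilon}|\nabla^3\kappa|\leq C.
\end{align}
Where $\beta$ is an integer, we also require $\rho^{1-\epsilon}|\nabla^3\kappa|\leq C$.
\end{definition}

For $\beta\notin\ZZ$ this includes all edge-cone metrics in the sense of Atiyah and LeBrun \cite{AL}, for which $\kappa$ is conormal of order $\rho^{1+\epsilon}$. For $\beta\in\ZZ$ it includes the pull-backs of smooth metrics under branched coverings.

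Let $L^2_m$ be the space of sections over $M\setminus\Sigma$ whose derivatives of order at most $m$, in cone charts and orbifold charts, are square integrable. These spaces, and Definition~\ref{conedef}, are unaffected by smooth rotation-equivariant changes of $(x,z)$. For an anti-self-dual edge-cone metric, we define $H^i$ and $\Ind(M,g)$ using
\begin{align}\label{sobolev}
L^2_3(TM)\overset{\K_g}{\longrightarrow}L^2_2(S^2_0(T^*M))\overset{\D_g}{\longrightarrow}L^2(S^2_0(\Lambda^2_+)).
\end{align}
If $\beta\in\ZZ$, the first space contains vector fields transverse to $\Sigma$. The last condition in Definition~\ref{conedef} ensures that $\K_g$ maps them into $L^2_2$.

A submanifold of codimension two is removable for these Sobolev spaces, because almost every coordinate line misses it. So for an orbifold metric with $\beta=1/p$, the spaces are the usual orbifold Sobolev spaces, and \eqref{sobolev} has the same cohomology as \eqref{complex}. Our main result is as follows.

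\begin{theorem}\label{conethm}
Let $M$ be a compact oriented orbifold, and let $g$ be an anti-self-dual edge-cone metric with angle $2\pi\beta_i>0$ along each component $\Sigma_i$ of $\Sigma$. Then \eqref{sobolev} has finite-dimensional cohomology, and
\begin{align}\label{coneformula}
\begin{split}
\Ind(M,g)=I(M)&-4\sum_i\big(\lceil\beta_i\rceil-\lfloor\beta_i\rfloor\big)\chi(\Sigma_i)\\
&+4\sum_i\big(\lfloor\beta_i\rfloor\lceil\beta_i\rceil-1\big)[\Sigma_i]^2,
\end{split}
\end{align}
where $[\Sigma_i]^2$ is the normal Euler number.
\end{theorem}

For a manifold $M$ and a single angle, the formula proposed in \cite[Remark 1.4]{LVcone} is
\begin{align}\label{LV}
\frac12\big(15\chi(M)+29\tau(M)\big)-4\chi(\Sigma)-4[\Sigma]^2 .
\end{align}
Theorem~\ref{conethm} proves it for every $\beta\in(0,1)$. For non-integer $\beta>1$, the term $4\fl\ce[\Sigma]^2$ must be added. The conjecture leaves the function spaces unspecified, suggesting weighted H\"older spaces. Our statements concern \eqref{sobolev}, and we do not exclude that some other boundary condition along $\Sigma$ yields \eqref{LV} when $\beta>1$.

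The source of the new term is visible on the flat cone. Put $\zeta=x^1+ix^2$ and $\nu=k/\beta$, where $k$ is a positive integer and $\nu\neq1$. Both $z^\nu d\bar\zeta^2$ and $z\bar z^{1-\nu}d\zeta^2$ are annihilated by $\D$. The first is locally in $L^2_2$ exactly when $k>\beta$, and the second exactly when $k<\beta$. Globally, their coefficients lie in different line bundles over $\Sigma$.

\subsection{LeBrun hyperbolic monopole metrics}
LeBrun \cite{LeBrun} associated an anti-self-dual metric on $n\#\overline{\CP}^2$ to any $n$ points of hyperbolic space $\Hy$. Changing the constant term of his potential from $1$ to $\beta^{-1}$ produces an edge-cone metric $g_{n,\beta}$ of angle $2\pi\beta$ along the sphere $\Sigma=\partial\Hy$ \cite[Section 5]{AL}.

\begin{corollary}\label{lbcor}
If $n\geq1$ and $\beta\notin\ZZ$, then $g_{n,\beta}$ has index $7-3n-4n\fl\ce$, and
\[
\dim H^1\geq 3n-6+4n\fl\ce .
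\]
\end{corollary}

For $n\geq3$, the monopole points depend on $3n-6$ parameters up to isometry. So once $\beta>1$, there are many more infinitesimal deformations than the ansatz provides.

\subsection{Questions}
Two problems are left open.
\begin{enumerate}
\item Our results on real cone angles are linear. Since $L^2_2$ does not embed in $C^0$, they do not by themselves give a Kuranishi map. Are the additional deformations in Corollary~\ref{lbcor} integrable?
\item What is the index when surfaces with real cone angles cross each other, or meet the orbifold singular set?
\end{enumerate}

\section{Orbifold correction terms}

As in \cite{Via,LVcyclic,LVcone}, we start from Kawasaki's theorem. The contributions of individual fixed points and fixed planes were computed, in a different form, in \cite{LVcyclic} and \cite{LVcone}. The identity \eqref{identity} below lets us assemble them over an arbitrary singular set. We write $c_i=\cot(\theta_i/2)$.

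\begin{proof}[Proof of Theorem \ref{orbthm}]
Consider an elliptic complex whose bundles are associated to representations $E^j$ of $\mathrm{SO}(4)$, and whose symbol is equivariant. Define the meromorphic function
\[
\Phi(\theta_1,\theta_2)=\frac{\sum_j(-1)^j\tr(\gamma|E^j)}{\det(1-\gamma|\RR^4)} .
\]
By \cite{Kawasaki}, the index is obtained as follows. In each chart $B^4/\Gamma$, integrate the Atiyah--Singer density \cite{AS} over the fixed set of each $\gamma$, average over $\gamma\in\Gamma$, and patch with a partition of unity. The densities are:
\begin{itemize}
\item for $\gamma=1$, the degree four part of $y_1y_2\Phi(-iy_1,-iy_2)$, where $\pm y_1,\pm y_2$ are the Chern roots of $TM\otimes\CC$;
\item for a rotation by $\theta$ about a plane, the degree two part of $y_1\Phi(-iy_1,\theta-iy_2)$, where $y_1,y_2$ are the tangent and normal Euler forms;
\item for an isolated fixed point, the number $\Phi(\theta_1,\theta_2)$.
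\end{itemize}
This prescription is linear in $\Phi$. The de Rham complex has $\Phi=1$ and index $\chi(M)$. The signature complex has $\Phi=-c_1c_2$ and index $\tau(M)$ \cite{KawSig}.

Put $a=2\cos\frac{\theta_1+\theta_2}2$ and $b=2\cos\frac{\theta_1-\theta_2}2$. The characters of $\RR^4$, $\Lambda^2_+$, $\Lambda^2_-$ and $S^2_0(\Lambda^2_+)$ are $ab$, $a^2-1$, $b^2-1$ and $a^4-3a^2+1$. Also $\det(1-\gamma)=(a-b)^2$ and $-c_1c_2=(a+b)/(a-b)$. Since $S^2_0(\RR^4)=\Lambda^2_+\otimes\Lambda^2_-$, the complex \eqref{complex} has
\begin{align}\label{identity}
\Phi=\frac{a^3+a^2b-2a-b}{a-b}=\frac{15}2-\frac{29}2c_1c_2+R+\sigma ,
\end{align}
where $R(\gamma)=\tr(\gamma|\RR^4)+\tr(\gamma|\Lambda^2_+)-7$, and $\sigma=(16-ab)c_1c_2$ is regarded as a meromorphic function. The second equality is checked by multiplying by $a-b$. The first two terms on the right contribute $\frac12(15\chi(M)+29\tau(M))$.

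The density attached to $R$ is $R(\gamma)$ times the Euler form of the fixed set of $\gamma$. These fixed sets are the charts of the closed orbifold of pairs consisting of a point $P$ and a conjugacy class in $\Gamma_P$, on which $R$ is locally constant. Triangulate $M$ compatibly with the strata, and apply Satake's Gauss--Bonnet theorem \cite{Satake} to each component of this orbifold. An open simplex of $M$ of dimension $d$, with orbifold group $\Gamma$, contributes $(-1)^d$ times
\[
\sum_{(\gamma)}\frac{R(\gamma)}{|Z(\gamma)|}=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}R(\gamma)=\dim(\RR^4)^\Gamma+\dim(\Lambda^2_+)^\Gamma-7 ,
\]
where $Z(\gamma)$ is the centralizer. This number is $0$ on $M_4$, $-4$ on $M_2$, and $-6$ on $M_1$. The compactly supported Euler characteristics of $M_2$ and $M_1$ are $\chi(M_2)$ and $-\ell(M)$. Hence $R$ contributes
\[
-4\chi(M_2)+6\ell(M)+\sum_{P\in M_0}\big(\dim(\Lambda^2_+)^{\Gamma_P}-7\big).
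\]

It remains to consider $\sigma$. At $\gamma=1$, with $p_1=y_1^2+y_2^2$, we get the degree four part of $-4(12-p_1)(1+p_1/12)$, which is zero. For a rotation about a plane, put
\[
F(\theta)=(14-2\cos\theta)\cot(\theta/2)=12\cot(\theta/2)+2\sin\theta .
\]
The density is the degree two part of $2iF(\theta-iy_2)$, which is $2F'(\theta)y_2$. Almost every point of a fixed plane lies over $M_2$, so we may compute in charts with group $\ZZ_m$. Since
\[
\frac1m\sum_{j=1}^{m-1}\Big(4\cos\frac{2\pi j}m-12\csc^2\frac{\pi j}m\Big)=\frac{-4-4(m^2-1)}m=-4m,
\]
the planes contribute $-4[M_2]^2$. Finally, isolated fixed points occur only over $M_0$, and they contribute $\sum_PS(\Gamma_P)$.
\end{proof}

\begin{remark}\label{symbolrmk}
The proof uses only the symbol of \eqref{complex}. It shows that this symbol has index $I(M)$ for every orbifold metric, anti-self-dual or not. In particular, $[M_2]^2$ is independent of the metric.
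\end{remark}

\begin{proof}[Proof of Proposition \ref{Sprop}]
(a) If $\gamma$ fixes $z_1^{m_1}$, then it fixes $z_1$ after multiplication by an element of $\ZZ_{m_1}$, so it lies in $\ZZ_{m_1}\times\ZZ_{m_2}$. The same holds for $z_2^{m_2}$. Thus the quotient by this subgroup acts faithfully on each of $z_1^{m_1},z_2^{m_2}$, which proves the first claim.

With the convention in \eqref{Sdef}, we have
\[
\sigma=12c_1c_2+2c_1\sin\theta_2+2c_2\sin\theta_1 .
\]
Averaging $c_i$ over a coset of $\ZZ_{m_i}$ gives $\cot(m_i\theta_i/2)$. Averaging $\sin\theta_i$ gives $0$ if $m_i>1$. The formula now follows from the classical identities \cite{RG}
\begin{align*}
\frac1p\sum_{j=1}^{p-1}\cot\frac{\pi j}p\cot\frac{\pi qj}p&=4s(q,p),&
\frac1p\sum_{j=1}^{p-1}\cot\frac{\pi j}p\sin\frac{2\pi qj}p&=-2((q/p)).
\end{align*}

(b) By the Riemann--Hurwitz formula, the three exceptional orbits contain $|\Gamma/\Gamma_0|+2$ points in all. Elements of $\Gamma_0$ fix all of these points, and every other element fixes two of them. Summing the class function $\sigma(\gamma)$ over the pairs consisting of $\gamma$ and an exceptional point fixed by $\gamma$ gives
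\[
|\Gamma|\big(S(\Gamma_1)+S(\Gamma_2)+S(\Gamma_3)\big)=2|\Gamma|S(\Gamma)+|\Gamma|S(\Gamma_0).\qedhere
\]
\end{proof}

\section{Cones of constant curvature}

From now on all bundles are complexified. We begin with the flat cone $|d\zeta|^2+|dz|^2$, with the complex orientation. A tensor $u$ has \emph{mode} $\nu$ if $\mathcal{L}_{\partial_t}u=i\nu u$. The modes which occur are $\nu\in\beta^{-1}\ZZ$. A possibly multivalued function $v=f(x,\rho)e^{i\mu t}$ has \emph{frequency} $\mu$. Its angular derivative shows that
\begin{align}\label{hardy}
|\mu|\,\rho^{-1}|v|\leq|\nabla v| .
\end{align}
In the coordinates $\zeta,\bar\zeta,z,\bar z$, the components of a tensor of rank $r$ and mode $\nu$ have frequencies $\nu+j$, with $j\in\ZZ$ and $|j|\leq r$.

\subsection{The normal complexes}
Consider the sections which are independent of $\zeta$, over the disc $\rho\leq1$, in the Sobolev spaces of this disc. No condition is imposed at $\rho=1$. Rotation of $\zeta$ splits the complex according to the \emph{weight} $w\in\{-2,\dots,2\}$, where $d\bar\zeta$ and $\partial_\zeta$ have weight $1$. Let $C_w(\nu)$ be the part of \eqref{sobolev} of weight $w$ and mode $\nu$. Its complex conjugate is $C_{-w}(-\nu)$.

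Let $L^2_{m,\mu}$ denote the functions of frequency $\mu$ in $L^2_m$ of the disc, and write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. Note that
\begin{align}\label{dbar}
\db\big(f(\rho)e^{i\mu t}\big)=\tfrac12\big(f'-\mu f/\rho\big)e^{i(\mu+1)t}.
\end{align}

\begin{lemma}\label{triangular}
For $w=0,1,2$, the complex $C_w(\nu)$ has a subcomplex in degrees $1,2$, with quotient in degrees $0,1$. Up to non-zero constants, their differentials are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
w&\text{subcomplex}&\text{quotient}\\ \hline
2&\db^2\text{ on }L^2_{2,\nu}&\text{zero complex}\\
1&\db^2\text{ on }L^2_{2,\nu-1}&\db\text{ on }L^2_{3,\nu}\\
0&\partial\db\text{ on }L^2_{2,\nu}&\db\oplus\partial\text{ on }L^2_{3,\nu+1}\oplus L^2_{3,\nu-1}
\end{array}
\]
\end{lemma}

\begin{proof}
The vector fields of weights $2,1,0$ are $0$, $f\partial_\zeta$ and $v\partial_z+u\partial_{\bar z}$. The traceless symmetric tensors of these weights are
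\[
p\,d\bar\zeta^2,\qquad(p\,dz+q\,d\bar z)\,d\bar\zeta,\qquad p\,(|dz|^2-|d\zeta|^2)+q\,d\bar z^2+q'dz^2 .
\]
Let the subcomplex consist of the $p$-component together with the whole of degree $2$. On the quotient, $\K$ is given by $q=\db f$ for $w=1$, and by $(q,q')=(\db v,\partial u)$ for $w=0$.

The space $\Lambda^2_+$ is spanned by $\eta=d\bar\zeta\wedge d\bar z$, its conjugate, and the K\"ahler form $\omega$. So the weight $w$ part of $S^2_0(\Lambda^2_+)$ is spanned by the traceless part of $\eta^w\omega^{2-w}$, whose coefficient in mode $\nu$ has frequency $\nu+w$. Thus $\D$ acts on $p$ by a homogeneous second order operator with constant coefficients, which raises the frequency by $2,2,0$ respectively. It must be a multiple of $\db^2$, $\db^2$, $\partial\db$. The multiple is non-zero, because the symbol sequences of the whole complex and of the quotient are both exact.
\end{proof}

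\begin{lemma}\label{count}
Each $C_w(\nu)$ has finite-dimensional cohomology. Let $-n_w(\nu)$ be its Euler characteristic, and put $A(\nu)=\sum_ww\,n_w(\nu)$ and $B(\nu)=\sum_ww^2n_w(\nu)$. Then $n_{-w}(-\nu)=n_w(\nu)$, and the values for $\nu\geq0$ are
\[
\begin{array}{c|ccccc|cc}
&n_{-2}&n_{-1}&n_0&n_1&n_2&A&B\\ \hline
\nu=0&2&0&-1&0&2&0&16\\
0<\nu<1&1&0&0&1&1&1&9\\
\nu=1&1&0&-1&1&2&3&13\\
\nu>1&0&0&0&1&2&5&9
\end{array}
\]
In particular, $\sum_wn_w(\nu)=3$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $\iota(m,\mu)=1$ if $\mu>m$ or if $\mu$ is a non-negative integer, and let $\iota(m,\mu)=0$ otherwise. We claim that $\db:L^2_{m+1,\mu}\to L^2_{m,\mu+1}$ is onto, with kernel of dimension $\iota(m,\mu)$. The only candidate for the kernel is $z^\mu$, which lies in $L^2_{m+1}$ exactly when $\iota(m,\mu)=1$.

If $\mu\in\ZZ$, the spaces are Fourier components of the usual Sobolev spaces of the disc, on which $\db$ is onto. If $\mu\notin\ZZ$, then \eqref{hardy} shows that the norm of $L^2_{m,\mu}$ is equivalent to $\sum_{j\leq m}\|\rho^{j-m}f^{(j)}\|_{L^2(\rho\,d\rho)}$. Substituting $f=\rho^m\tilde f(s)$ with $s=\log\rho$ then turns \eqref{dbar} into $\frac12(\partial_s+m-\mu)$, acting on the ordinary Sobolev spaces of a half-line. This is onto since $\mu\neq m$, and the claim follows.

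Using complex conjugation to treat $\partial$, Lemma~\ref{triangular} now gives
\begin{align*}
n_2(\nu)&=\iota(1,\nu)+\iota(0,\nu+1),\\
n_1(\nu)&=\iota(1,\nu-1)+\iota(0,\nu)-\iota(2,\nu),\\
n_0(\nu)&=\iota(1,\nu)+\iota(0,-\nu-1)-\iota(2,\nu+1)-\iota(2,1-\nu)
\end{align*}
for all real $\nu$. The table is read off from these.
\end{proof}

\subsection{The sphere}
Let $S^4_\beta$ be the sphere with the metric
\[
g_S=4(1+|\zeta|^2+|z|^2)^{-2}(|d\zeta|^2+|dz|^2).
\]
This is rotationally smooth, with cone angle $2\pi\beta$ along a $2$-sphere $\Sigma$. As in \cite{AL}, we write $g_S=r^2\tilde g$, where $r$ is the sine of the distance to $\Sigma$, and $\tilde g$ is the product metric on $\Hy\times(\RR/2\pi\beta\ZZ)$. Ache and Viaclovsky \cite{AV} studied the deformation complex on cylinders over compact hyperbolic manifolds, where the modes $0,\pm1$ are also exceptional.

We need the Plancherel theorem for $\mathrm{SL}(2,\CC)$, in its form for vector bundles \cite{Camporesi}, \cite[Chapter XI]{Knapp}. Write $\Hy$ as the half-space with metric $\rho^{-2}(|d\zeta|^2+d\rho^2)$, and let $E$ be a tensor bundle over it. Let $E_w(\lambda)$ be the finite-dimensional space of sections $\rho^{1+i\lambda}v$, where $v$ has weight $w$ and is constant in the frame $\rho\partial_{x^1},\rho\partial_{x^2},\rho\partial_\rho$. Then
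\begin{align}\label{plancherel}
L^2(\Hy,E)\cong\bigoplus_w\int^{\oplus}_{\lambda>0}\pi_{w,\lambda}\otimes E_w(\lambda)\,d\mu_w(\lambda),
\end{align}
where the $\pi_{w,\lambda}$ are unitary principal series representations and $\mu_w$ is the Plancherel measure. There is no discrete part. An invariant differential operator from $E$ to $F$ acts only on the second factor, by its restriction $E_w(\lambda)\to F_w(\lambda)$.

\begin{proposition}\label{sphere}
For every $\beta>0$, the complex \eqref{sobolev} on $S^4_\beta$ has finite-dimensional cohomology.
\end{proposition}

\begin{proof}
The complex is the orthogonal sum of its modes. Let $Z=\{0,\pm1,\pm2,\pm3\}$. A mode $\nu\in Z$ is $2\pi$-periodic in $t$. By removability of $\Sigma$, it is isomorphic to the same mode of the elliptic complex on the smooth round sphere, so its cohomology is finite-dimensional. We will show that the sum of the remaining modes is exact.

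The set $\beta^{-1}\ZZ\setminus Z$ has positive distance from $Z$. So on these modes, the frequencies of tensors of rank at most three are bounded away from zero. We may therefore apply \eqref{hardy}, with a uniform constant, to $X,\nabla X,\nabla^2X$ for a vector field $X$, and to $h,\nabla h$ for a symmetric tensor $h$. It follows that the $L^2_m$ norms in \eqref{sobolev} are equivalent to
\begin{align}\label{weighted}
\sum_{j\leq m}\|r^{j-m}\nabla^ju\|_{L^2(g_S)},\qquad m=3,2,0 .
\end{align}

Regard $h$ as a $(1,1)$-tensor and $\D h$ as a $(1,3)$-tensor. Then $\K$ and $\D$ are conformally invariant. Passing from $g_S$ to $\tilde g$ multiplies the three pointwise norms by $r^{-1},1,r^2$, and the volume form by $r^{-4}$. Hence \eqref{weighted} is equivalent to the ordinary $L^2_m$ norm of the complete metric $\tilde g$.

Now apply \eqref{plancherel} to each mode. The complex becomes a direct integral of finite-dimensional complexes, depending polynomially on $(\lambda,\nu)$. The $L^2_m$ norm corresponds to the weight $(1+\lambda^2+\nu^2)^{m/2}$, since the rough Laplacian of $\tilde g$ acts by a non-negative matrix with leading term $\lambda^2+\nu^2$.

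By conformal invariance, the finite-dimensional complexes are given by the operators of Lemma~\ref{triangular} and their conjugates, with each $L^2_{m,\mu}$ replaced by the line spanned by $\rho^{m-1+i\lambda}e^{i\mu t}$. By \eqref{dbar}, every factor $\db$ or $\partial$ acts as a scalar $\frac12(m+i\lambda\mp\mu)$, with $m\in\{0,1,2\}$ and $\mu-\nu\in\{0,\pm1\}$. These scalars do not vanish for $\lambda\in\RR$ and $\nu\notin Z$. So all the finite-dimensional complexes are exact.

Finally, rescale them by the Sobolev weights. As $|(\lambda,\nu)|\to\infty$, they approach the symbol sequence at the unit covector in the direction $\lambda\,d\rho/\rho+\nu\,dt$, which is exact. Since $\RR\times(\beta^{-1}\ZZ\setminus Z)$ is closed, compactness gives uniformly bounded contracting homotopies. The direct integral is therefore exact.
\end{proof}

\section{Index comparison}

In order to cut and paste, we must allow metrics which are not anti-self-dual. For these, $\D_g$ denotes the linearization of the $(1,3)$-tensor $W^+$, followed by projection to $S^2_0(\Lambda^2_+)$.

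We use the following standard notions, see \cite{Tarkhanov}. A \emph{quasicomplex} is a pair of bounded operators $\K:E^0\to E^1$ and $\D:E^1\to E^2$ between Hilbert spaces, with $\D\K$ compact. It is \emph{Fredholm} if it has a parametrix, that is, bounded operators $Q_1,Q_2$ such that $Q_1\K$, $\K Q_1+Q_2\D$ and $\D Q_2$ are the identity modulo compact operators. Equivalently, $(\K^*,\D):E^1\to E^0\oplus E^2$ is a Fredholm operator. The \emph{index} of the quasicomplex is minus the index of this operator. It does not depend on the inner products, and it is invariant under compact perturbations and under homotopies through Fredholm quasicomplexes. A complex is Fredholm exactly when its cohomology is finite-dimensional, and its index is then its Euler characteristic.

\subsection{The Fredholm property}
Fix a rotationally smooth metric $g_0$. We identify the bundles $S^2_0(T^*M)$ and $S^2_0(\Lambda^2_+)$ of any edge-cone metric $g$ with those of $g_0$, using the isometry $(g_0^{-1}g)^{1/2}$.

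\begin{lemma}\label{estimates}
For every edge-cone metric $g$, the sequence \eqref{sobolev} is a quasicomplex, and it commutes modulo compact operators with multiplication by rotationally smooth functions. The operators vary continuously along line segments of edge-cone metrics. The essential norms of $\K_g-\K_{g_0}$ and $\D_g-\D_{g_0}$ tend to zero with $\sup|g-g_0|$.
\end{lemma}

\begin{proof}
On a two-dimensional disc, $L^2_1\subset L^q$ for all $q<\infty$. Applying this to $|u|$ on the normal discs, and using H\"older's inequality, we get $\|\rho^{\epsilon/2-1}u\|_{L^2}\leq C\|u\|_{L^2_1}$. Together with Rellich's theorem away from $\Sigma$, this shows that
\begin{align}\label{compact1}
u\mapsto\rho^{\epsilon-1}u\quad\text{is compact from }L^2_1\text{ to }L^2 .
\end{align}
In particular, the inclusions $L^2_{m+1}\subset L^2_m$ are compact.

Next, let $X^\perp$ denote the $z$ and $\bar z$ components of a vector field $X$ in a cone chart. We claim that
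\begin{align}\label{compact2}
X\mapsto X^\perp\otimes\nabla^3\kappa\quad\text{is compact from }L^2_2\text{ to }L^2 .
\end{align}
If $\beta\in\ZZ$, this follows from \eqref{compact1} and Definition~\ref{conedef}. If $\beta\notin\ZZ$, the frequencies of $X^\perp$ lie in $\pm1+\beta^{-1}\ZZ$, so they are bounded away from zero. Then \eqref{hardy} gives $\|\rho^{\epsilon-2}X^\perp\|_{L^2}\leq C\|\rho^{\epsilon-1}\nabla X\|_{L^2}$, and \eqref{compact1} applies again.

By \eqref{bounds} and \eqref{compact1}, any smooth function $F$ of the components of $g$ and $g_0$ is a multiplier on $L^2_2$, and $u\mapsto\nabla^2(Fu)-F\nabla^2u$ is compact. This applies to the bundle identifications, and to taking traceless parts.

Now $\mathcal{L}_Xg=g*\nabla X+X^i\partial_ig$, where $*$ denotes a contraction. The derivatives of $X^i\partial_ig$ of order at most two are bounded by a multiple of
\[
|\nabla^2X|+\rho^{\epsilon-1}(|\nabla X|+|X|)+|X^\perp||\nabla^3\kappa| ,
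\]
so this term is compact from $L^2_3$ to $L^2_2$. Similarly,
\[
\D_gh=F*\nabla^2h+O(1)*\nabla h+O(\rho^{\epsilon-1})*h ,
\]
and the last two terms are compact from $L^2_2$ to $L^2$. Thus both operators are bounded. Modulo compact operators, $\nabla^2\K_gX$ and $\D_gh$ are obtained by multiplying $\nabla^3X$ and $\nabla^2h$ by smooth functions of $g$ and $g_0$. This proves the statements about commutators and essential norms. Along a segment of metrics, the same estimates bound the derivatives of the operators with respect to the parameter.

Finally, by diffeomorphism and conformal invariance, $\D_g\K_gX$ is the projection of $\mathcal{L}_XW^+$. By \eqref{bounds}, this is bounded by a multiple of $\rho^{\epsilon-1}(|\nabla X|+|X|)+|X^\perp||\nabla^3\kappa|$. Hence $\D_g\K_g$ is compact, and it vanishes if $g$ is anti-self-dual.
\end{proof}

As in the theory of edge operators \cite{Mazzeo}, the Fredholm property now follows from that of the model.

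\begin{proposition}\label{fredholm}
For every edge-cone metric $g$, the quasicomplex \eqref{sobolev} is Fredholm. For fixed cone charts and angles, its index is independent of $g$.
\end{proposition}

\begin{proof}
Let $P\in\Sigma$. After a linear change of $x$ and a scaling of $z$, an oriented cone chart centered at $P$ identifies a neighborhood of $P$ with an open set in $S^4_\beta$, in such a way that $g=g_S$ at $P$. Let $0\leq\psi\leq1$ be a rotationally smooth cutoff function equal to $1$ near $P$. Then $g'=g_S+\psi(g-g_S)$ is an edge-cone metric on $S^4_\beta$, and $\sup|g'-g_S|$ is small if the support of $\psi$ is small. By Proposition~\ref{sphere} and Lemma~\ref{estimates}, the quasicomplex of $g'$ is Fredholm.

Near a point outside $\Sigma$, the metric $g$ agrees with a smooth orbifold metric on $M$, whose quasicomplex is Fredholm by ellipticity.

So $M$ has a finite open cover, on each member of which \eqref{sobolev} agrees with a quasicomplex having a parametrix $Q^{(i)}$. Choose rotationally smooth functions $\phi_i$ subordinate to this cover, with $\sum\phi_i^2=1$. The commutators with $\phi_i$ are compact, so $\sum\phi_iQ^{(i)}\phi_i$ is a parametrix on $M$. The last statement follows by joining two metrics by a segment.
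\end{proof}

We continue to write $\Ind$ for this index. It satisfies excision, in the manner of the relative index theorem of Gromov and Lawson \cite{GL}.

\begin{lemma}\label{excision}
For $i=1,2$, let $Y_i=U_i\cup V_i$ be an open cover of a compact orbifold with an edge-cone metric. Let $\phi,\psi$ be rotationally smooth functions supported in $U_i,V_i$ respectively, with $\phi^2+\psi^2=1$. Suppose the overlaps $U_i\cap V_i$ are collars which are identified, together with all these data. Then
\[
\Ind(Y_1)+\Ind(Y_2)=\Ind(U_1\cup V_2)+\Ind(U_2\cup V_1).
\]
\end{lemma}

\begin{proof}
The map $(u_1,u_2)\mapsto(\phi u_1+\psi u_2,\ \phi u_2-\psi u_1)$ is an isomorphism between the Sobolev spaces on the two sides, with inverse given by the transposed matrix. It intertwines the operators modulo compact operators.
\end{proof}

The proof needs only that the operators commute with $\phi,\psi$, and agree on the overlap, modulo compact operators. We will also use it for quasicomplexes of ordinary differential operators on intervals.

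\subsection{Sphere bundles over $S^2$}
Let $N\to S^2$ be the Hermitian line bundle of degree $e\in\ZZ$, with its $\mathrm{SU}(2)$-invariant connection form $d\theta+\alpha$. Let $Y$ be the sphere bundle of $N\oplus\RR$, with the complex orientation, and let $\Sigma$ be the zero section of $N\subset Y$. Thus $[\Sigma]^2=e$. Consider the metrics
\[
g_\beta=g_{S^2}+d\rho^2+f_\beta(\rho)^2(d\theta+\alpha)^2,\qquad0\leq\rho\leq3,
\]
where $f_\beta$ is smooth and positive on $(0,3)$, with $f_\beta=\beta\rho$ for $\rho\leq1$ and $f_\beta=3-\rho$ for $\rho\geq2$. They are rotationally smooth, with cone angle $2\pi\beta$ along $\Sigma$.

\begin{proposition}\label{bundle}
For every $\beta>0$,
\[
\Ind(Y,g_\beta)-\Ind(Y,g_1)=-8(\ce-\fl)+4(\fl\ce-1)e .
\]
\end{proposition}

\begin{proof}
The group $\mathrm{SU}(2)\times S^1$ acts isometrically, so the index is the sum of the indices of the isotypic parts, all but finitely many of which vanish. For $j\in\frac12\ZZ_{\geq0}$ and $k\in\ZZ$, let $\Ind_{j,k}(\beta)$ be the index of the part on which $\mathrm{SU}(2)$ has spin $j$ and $\mathcal{L}_{\partial_\theta}=ik$. This part has mode $\nu=k/\beta$.

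Over $0<\rho<3$, use the horizontal distribution and the unit vectors along $\partial_\rho$ and $\partial_\theta$ to write our bundles as sums of pull-backs of powers $T^w$ of $T=T^{1,0}S^2$. A section of the pull-back of $T^w$ with $\mathcal{L}_{\partial_\theta}=ik$ is a function of $\rho$ with values in $\Gamma(S^2,T^w\otimes N^{-k})$. This line bundle has degree $2w-ke$. By Frobenius reciprocity, the spin $j$ representation occurs once in its sections if
\begin{align}\label{occurs}
j\in|w-ke/2|+\ZZ_{\geq0},
\end{align}
and does not occur otherwise.

Fix $(j,k)$, and consider the region $\rho\leq1$. There the Sobolev norms can be computed from horizontal covariant derivatives and flat derivatives along the fibers. The horizontal derivatives act only on the finite-dimensional spin $j$ subspace of $\Gamma(S^2,T^w\otimes N^{-k})$. So they may be omitted from the norms, and the terms of $\K$ and $\D$ which contain them are compact. The lower order terms are compact as well. What remains is the flat operator on sections independent of $\zeta$. Thus over $\rho\leq1$, modulo compact operators, the $(j,k)$ part is the sum of $2j+1$ copies of $C_w(k/\beta)$ for each $w$ satisfying \eqref{occurs}.

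Over $\frac12\leq\rho\leq2$, the $\theta$-derivatives are bounded too, and the top order terms in $\partial_\rho$ do not depend on $\beta$ in our frames. For $\rho\geq2$ the metrics are equal. So over $\rho\geq\frac12$, the $(j,k)$ parts for $g_\beta$ and $g_1$ agree modulo compact operators. Excision, applied to these two parts and the corresponding sums of normal complexes, gives
\[
\Ind_{j,k}(\beta)-\Ind_{j,k}(1)=-(2j+1)\sum_w\big(n_w(k/\beta)-n_w(k)\big),
\]
where the sum is over those $w$ which satisfy \eqref{occurs}.

Now sum over $j\leq J$, where $J\in ke/2+\ZZ$ is large. We have $\sum_{j=|q|}^J(2j+1)=(J+1)^2-q^2$ for $q=w-ke/2$. The terms in $J$ cancel, because $\sum_wn_w=3$. Hence each $k$ contributes
\begin{align}\label{modek}
\begin{split}
\sum_w\big(n_w(k/\beta)-n_w(k)\big)\Big(w-\frac{ke}2\Big)^2={}&B(k/\beta)-B(k)\\
&-ke\big(A(k/\beta)-A(k)\big).
\end{split}
\end{align}
This is even in $k$, and it vanishes for $k=0$. By Lemma~\ref{count},
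\begin{align*}
\sum_{k\geq1}\big(B(k/\beta)-9\big)&=4-4(\ce-\fl),\\
\sum_{k\geq1}k\big(5-A(k/\beta)\big)&=2\fl\ce .
\end{align*}
Indeed, the first sum is $4$ if $\beta\in\ZZ$, and $0$ otherwise. The second is $4\sum_{0<k<\beta}k$, with an additional $2\beta$ if $\beta\in\ZZ$. Subtracting the same sums for $\beta=1$, and doubling to account for $k<0$, we obtain the result.
\end{proof}

\section{Completion of proofs}

The last step follows the strategy of \cite{Via}: the correction term is universal, so it is determined by enough examples.

\begin{proof}[Proof of Theorem \ref{conethm}]
The cohomology is finite-dimensional by Proposition~\ref{fredholm}. We prove \eqref{coneformula} for the quasicomplex of any edge-cone metric, and by the same proposition we may take the metric to be rotationally smooth. If all $\beta_i=1$, it is then a smooth orbifold metric, and the index is $I(M)$ by Remark~\ref{symbolrmk}.

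Now change the angle along one component $\Sigma$ from $2\pi$ to $2\pi\beta$. By Lemma~\ref{excision}, the change in the index depends only on $\beta$ and on the oriented tubular neighborhood of $\Sigma$. The latter is determined by $\Sigma$ and $e=[\Sigma]^2$. Write the change as
\[
-4(\ce-\fl)\chi(\Sigma)+4(\fl\ce-1)e+E(\Sigma,e).
\]
We must show that $E=0$. Proposition~\ref{bundle} says that $E(S^2,e)=0$ for all $e$.

We may compute $E$ on the sphere bundle of $N\oplus\RR$, where $N$ is the normal bundle of $\Sigma$. Extend $E$ additively to disconnected surfaces, and apply Lemma~\ref{excision} with cutoff functions pulled back from the base. It shows that the sum of the values of $E$ is unchanged when two surfaces, with their bundles, are cut along two-sided circles and the pieces are exchanged. Here we use that $\chi$ and $e$ have the same property.

Cutting a disc out of each of $\Sigma_1,\Sigma_2$ and regluing produces $\Sigma_1\#\Sigma_2$ and a sphere. Therefore
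\[
E(\Sigma_1\#\Sigma_2,e_1+e_2)=E(\Sigma_1,e_1)+E(\Sigma_2,e_2).
\]
Taking $\Sigma_2=S^2$ shows that $E$ does not depend on $e$. Next, cut each of two spheres into an annulus and two discs. The pieces can be reassembled into a torus and two spheres, so $E(T^2)=0$. Finally, $\RP^2\#\RP^2\#\RP^2=\RP^2\#T^2$ gives $E(\RP^2)=0$. By the classification of surfaces, $E$ vanishes identically. Changing the angles one component at a time proves \eqref{coneformula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lbcor}]
Here $\chi(M)=n+2$, $\tau(M)=-n$ and $\chi(\Sigma)=2$. The normal circle bundle of $\Sigma$ is the monopole bundle over a large sphere in $\Hy$, which has degree $\pm n$. The intersection form is negative definite, so $[\Sigma]^2=-n$. Theorem~\ref{conethm} gives
\[
\Ind=(15-7n)-8-4n(\fl\ce-1)=7-3n-4n\fl\ce .
\]
The generator of the circle action lies in $H^0$, and hence $\dim H^1\geq1-\Ind$.
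\end{proof}

\begin{remark}
Known results give two independent checks on \eqref{modek}. For $\beta=1/p$, it reproduces the formula of \cite{LVcone}, which was derived there from Kawasaki's theorem.

For a check with $\beta>1$, take $\overline{\CP}^2$ with integer angle $\beta=n\geq2$ along a line, so that $e=-1$. Its quotient by the $\ZZ_n$ which rotates about this line is the one-point compactification of $\mathcal{O}(-n)$. Only the terms with $n\mid k$ descend. The invariant part of the smooth index is $\dim\mathrm{U}(2)=4$. The terms $k=\pm n$ of \eqref{modek} each contribute $4-2n$, and the others vanish. The total is $12-4n$, which is the index found in \cite{Via} for LeBrun's negative mass metrics.
\end{remark}

\end{document}
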